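\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Holonomy along non-rectifiable paths]{Half-turns and Yang--Mills holonomy along non-rectifiable paths}
\author{Claude}
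\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the two-dimensional Yang--Mills field, and the holonomy fields built from other L\'evy processes, to all paths of zero area whose number of half-turns around a point is a square-integrable function of that point. This answers a question of T.~L\'evy, who constructed these fields on rectifiable paths. The new class contains fractional Brownian motion with Hurst index $h>\frac12$ and $\mathrm{SLE}_\kappa$ with $\kappa<8$, and both thresholds are optimal for the unitary groups. The master field extends to the same class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the family of curves along which a two-dimensional Yang--Mills field can be integrated. The curvature of this field is a white noise with values in the Lie algebra of a compact group $G$, so that even the parallel transport along a segment requires a construction. Gross, King and Sengupta \cite{GKS} and Driver \cite{Driver} obtained it from stochastic differential equations, for finite concatenations of vertical segments and of graphs over the horizontal axis. Compact surfaces were treated in \cite{Sengupta,Levy03}, with piecewise smooth paths. L\'evy \cite{Levy10} then included the Yang--Mills field in the family of Markovian holonomy fields, and constructed these fields on all rectifiable paths. He asked whether the Yang--Mills field, or any other field of this family, can be defined ``for a significantly larger class of loops'' \cite[Section 0.3]{Levy10}.

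Rectifiable loops have remained the setting of the theory, in particular for its large rank limit, the master field \cite{Levy17,CDG,DN}. The Yang--Mills field has also been realised as a distributional connection \cite{Chevyrev,CCHS,CKM,Morse}. To our knowledge, none of these constructions reaches a fractal curve such as $\mathrm{SLE}$.

When $G$ is the circle, the problem is homological. The holonomy is obtained by integrating the winding function of the loop against a white noise, and this function has to be in $L^2$. This holds for rectifiable loops \cite{BP} and fails for Brownian ones \cite{Werner}, for which a renormalisation is needed \cite{AK,Amperean}. When $G$ is not commutative, the winding function no longer determines the holonomy, and one has to control a homotopy class.

We show that it suffices to replace the winding number by the \emph{number of half-turns}, counted without sign. If this number is in $L^2$ and the path has zero area, then the holonomies of the inscribed polygons converge, for every compact Lie group. The criterion covers the paths of the earlier constructions, as well as fractional Brownian motions and $\mathrm{SLE}$ curves of any dimension less than $2$.

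The main idea comes from Sauzedde's work \cite{Sauzedde} on the homotopy class of a Brownian path among Poisson points. He observed that, when the punctures are ordered geometrically, a loop is a product of conjugates of the generators in which each generator is conjugated only by earlier ones, and is used no more often than the loop makes half-turns around the corresponding puncture. He used this to show that certain holonomies are close to $1$. We turn this decomposition into an estimate which compares \emph{two} holonomies, with constants that depend neither on the number of punctures nor on the size of the matrices.

\section{Definition of the fields and presentation of the main results}

Let $G$ be a closed subgroup of $U(d)$. We write $\|M\|$ for the operator norm of a matrix, $\tr=\frac1d\Tr$, and $\|M\|_2=(\tr M^*M)^{1/2}$. Thus $\|M\|_2\le\|M\|$ and $\|AMB\|_2\le\|A\|\|M\|_2\|B\|$. Let $(\nu_a)_{a\ge0}$ be a weakly continuous convolution semigroup of conjugation-invariant probability measures on $G$, with $\nu_0=\delta_1$.

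A path is a continuous map from $[0,1]$ to $\R^2$, and paths which differ by an increasing change of parameter are identified. A \emph{holonomy field} associated with $\nu$ is a family of $G$-valued random variables $H(\gamma)$, indexed by the rectifiable paths, with the following properties.
\begin{itemize}
\item[(H1)] Almost surely, $H(\gamma^{-1})=H(\gamma)^{-1}$, and $H(\gamma\gamma')=H(\gamma)H(\gamma')$ when the concatenation is defined.
\item[(H2)] Consider a finite connected graph in the plane with polygonal edges, a vertex $o$, and a spanning tree. For each bounded face $F$, choose a \emph{lasso}, which goes from $o$ to $\partial F$ along the tree, runs once anticlockwise along $\partial F$, and comes back. The holonomies of the lassos are independent, with laws $\nu_{\area(F)}$.
\item[(H3)] If $\gamma_n\to\gamma$ uniformly, with fixed endpoints and with convergence of the lengths, then $H(\gamma_n)\to H(\gamma)$ in probability.
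\end{itemize}
Such fields are constructed in \cite{Levy10,Levy17,Gabriel}, up to the convention for the order of products. The Yang--Mills field corresponds to the heat semigroup. For $G=U(d)$, we use the scalar product $d\Tr(X^*Y)$ on the Lie algebra.

Let $q\in[1,2]$, and let $g_a$ have law $\nu_a$. We say that the field is \emph{of type $q$}, with constant $\lambda$, if
\begin{equation}\label{eq:type}
\|\E[g_a]-1\|+\E\big[\|g_a-1\|^q\big]\le\lambda a\qquad\text{for all small enough }a.
\end{equation}
Every field is of type $2$. Indeed, $\E[g_a]$ is a continuous semigroup of matrices, hence equals $1+O(a)$, and $\E\|g_a-1\|^2\le2d(1-\operatorname{Re}\tr\E[g_a])$. By the Burkholder--Davis--Gundy inequality, a field is of type $q$ when the underlying L\'evy process has no Brownian part and its jump measure integrates $\|g-1\|^q$. For the Yang--Mills field, one should take $q=2$ throughout.

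\begin{definition}
Let $z$ be a point outside the range of a path $\gamma$. We say that $\gamma$ makes a \emph{half-turn} around $z$ during a closed interval $I$ if $z$ lies in the convex hull of $\gamma(I)$. We denote by $N(z,\gamma)$ the largest number of non-overlapping intervals during which this happens.

The path $\gamma$ is \emph{$q$-tame} if its range has zero area and $\int_{\R^2}N(z,\gamma)^q\dd z<\infty$.
\end{definition}

A half-turn is an oscillation of at least $\pi$ of the argument of $\gamma-z$. Outside the range, $N(\cdot,\gamma)$ is finite and upper semicontinuous, and it vanishes outside the convex hull. Since $N(z,\gamma\gamma')\le N(z,\gamma)+N(z,\gamma')+1$, tameness is preserved by concatenation, as well as by restriction and reversal.

For a finite subdivision $D$ of $[0,1]$, let $\gamma^D$ be the piecewise affine interpolation of $\gamma$ at the times of $D$. Our main result reads as follows.

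\begin{theoremi}\label{th:main}
Let $H$ be a holonomy field of type $q$, with constant $\lambda$. For every $q$-tame path $\gamma$, the variables $H(\gamma^D)$ converge in $L^q$ as the mesh of $D$ tends to $0$. The limit, which we denote by $H(\gamma)$, extends the original field and satisfies \emph{(H1)}. It has the two following properties.
\begin{enumerate}
\item Let $\gamma,\gamma'$ be $q$-tame paths with the same endpoints and with $\sup_t|\gamma_t-\gamma'_t|<\delta$. Let $U$ be the open $\delta$-neighbourhood of the range of $\gamma$, let $B$ be a square containing $U$, and set $\tau=1+N(\cdot,\gamma)+N(\cdot,\gamma')$. Then, for an absolute constant $C$,
\begin{equation}\label{eq:main}
\E\|H(\gamma)-H(\gamma')\|_2^q\le C\lambda\exp\Big(C\lambda\int_B\tau^q\Big)\int_U\tau^q .
\end{equation}
\item Let $\phi:\Omega\to\Omega'$ be a homeomorphism between Jordan domains which preserves area and orientation. Let $\ell_1,\dots,\ell_k$ be loops in $\Omega$ with a common base point. If all the $\ell_i$ and $\phi\circ\ell_i$ are $q$-tame, then $(H(\ell_i))_i$ and $(H(\phi\circ\ell_i))_i$ have the same law.
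\end{enumerate}
\end{theoremi}

In particular, $H(\gamma_n)\to H(\gamma)$ whenever $q$-tame paths $\gamma_n$ converge uniformly to a $q$-tame path $\gamma$, with fixed endpoints, and the functions $N(\cdot,\gamma_n)^q$ are uniformly integrable.

To describe the class of tame paths, we need two notions. The \emph{$s$-energy} of a parametrised path is
\[
I_s(\gamma)=\int_0^1\!\!\int_0^1|\gamma_t-\gamma_u|^{-s}\dd t\dd u,\qquad I_0(\gamma)=1.
\]
Following Aizenman and Burchard \cite{AB}, a path has \emph{tempered crossings} if, for every $\eps>0$, there is an integer $k$ such that, for all small enough $r$, no annulus with radii $r^{1+\eps}$ and $r$ is traversed by $k$ non-overlapping subpaths.

\begin{theoremi}\label{th:tame}
Let $q\in[1,2]$. The following paths are $q$-tame:
\begin{enumerate}
\item rectifiable paths, and graphs of continuous functions;
\item $\frac1p$-H\"older paths with finite $s$-energy, where $p\in[1,2)$, $s\ge0$ and
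\[ pq<2+s(q-1);\]
\item paths with tempered crossings whose range has upper box dimension less than $2$.
\end{enumerate}
\end{theoremi}

With $s=0$, we see that a field of type $q$ extends to \emph{all} paths of finite $p$-variation, for $p<2/q$. For the Yang--Mills field, the condition is $s>2(p-1)$. The next theorem shows that this exponent is the right one, and finds the exact threshold for two families of random curves. The curve is sampled first, and is then regarded as fixed.

\begin{theoremi}\label{th:sharp}
Let $\gamma$ be a planar fractional Brownian motion with Hurst index $h\in(0,1)$, or a chordal $\mathrm{SLE}_\kappa$ in the half-plane, restricted to the time interval $[0,1]$.
\begin{enumerate}
\item If $h>\frac12$, respectively $\kappa<8$, then $\gamma$ is almost surely $2$-tame. Hence $H(\gamma^D)$ converges for every holonomy field $H$.
\item If $h\le\frac12$, respectively $\kappa\ge8$, and $H$ is the $U(d)$ Yang--Mills field, then for almost every $\gamma$, $H(\gamma^D)$ does not converge in probability.
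\end{enumerate}
For $p\in(1,2)$ and $0\le s<2(p-1)$, the same failure of convergence occurs for some $\frac1p$-H\"older path with finite $s$-energy.
\end{theoremi}

We also deduce that the master field extends to $2$-tame loops (Corollary~\ref{coro:master}), and that the extension can be carried out on closed oriented surfaces (Corollary~\ref{coro:surface}). We do not obtain an exact description of the paths for which $H(\gamma^D)$ converges. For $U(d)$, our necessary condition and our sufficient condition differ by the order of a supremum and a norm (Remark~\ref{rem:gap}). For semisimple groups we prove only the positive statements.

\subsection{Strategy of the proof}

Draw a polygonal loop in a fine graph, and put a puncture $x$ in each face $F_x$. The holonomy is then a word in independent matrices $g_x$, each at distance about $\area(F_x)^{1/2}$ from $1$. In the most obvious writing of this word, the letter $x$ appears whenever the loop crosses the vertical half-line above $x$. For polygons inscribed in a fractal curve, the number of these crossings tends to infinity.

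Following \cite{Sauzedde}, we add the punctures one at a time, here from the lowest to the highest. When $x$ is added, the half-plane above it is still empty, and most of the crossings cancel. The word is multiplied by at most $N(x)+2$ conjugates of $x^{\pm1}$, and the conjugators are independent of $g_x$. The holonomy therefore behaves like a martingale with quadratic variation at most $\sum_x\area(F_x)(N(x)+2)^2$. This explains the condition $N\in L^2$.

This bound does not show that two fine polygons $\eta,\eta'$ inscribed in $\gamma$ have close holonomies, because the loop $\eta\eta'^{-1}$ makes no fewer half-turns than $\eta$. What we know is that $\eta$ and $\eta'$ are homotopic inside a thin neighbourhood $U$ of $\gamma$, so that their holonomies become equal if the punctures in $U$ are erased. The difficulty is that erasing a puncture changes the conjugators of all the later ones. We overcome it by writing the decomposition in such a way that \emph{each conjugator is the word of an initial segment of the same path}. The errors made on all the initial segments then satisfy a closed linear inequality.

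Section~\ref{sec:punctures} reduces a holonomy field to a punctured plane. Section~\ref{sec:abelian} extracts a necessary condition from the commutative case. The decomposition is proved in Section~\ref{sec:free}. Section~\ref{sec:fractal} counts half-turns, and proves Theorems~\ref{th:tame} and~\ref{th:sharp}. Theorem~\ref{th:main} is proved in Section~\ref{sec:end}, up to a matrix inequality which occupies Section~\ref{sec:tech}.

\section{From a holonomy field to a punctured plane}\label{sec:punctures}

Let $\cP\subset\R^2$ be finite and $o\notin\cP$. Join $o$ to the points of $\cP$ by simple arcs which meet only at $o$. The loops which follow one of these arcs, turn once anticlockwise around its end, and come back, freely generate $\pi_1(\R^2\setminus\cP,o)$. As in \cite{Sauzedde}, a basis of this form, indexed by $\cP$, is called \emph{proper}. Any two proper bases are related by a braid, which has the following consequence.

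\begin{lemma}[{\cite[Lemma 3.4]{Sauzedde}}; see also \cite{Levy10,Gabriel}]\label{le:braid}
Let $(\mu_x)_{x\in\cP}$ be conjugation-invariant probability measures on $G$. If a random morphism from $\pi_1(\R^2\setminus\cP,o)$ to $G$ takes independent values with laws $(\mu_x)$ on one proper basis, then it does so on every proper basis.
\end{lemma}

We now choose a convenient basis. We say that $\cP$ is \emph{generic} for a family of polygonal paths if it avoids them, and if the abscissas of its points are distinct from each other and from those of the vertices, endpoints included. Let $R_x$ be the vertical half-line going up from $x\in\cP$. Following a path $\eta$ of the family, write the letter $x$ at each crossing of $R_x$ from right to left, and $x^{-1}$ at each crossing from left to right. This defines an element $W(\eta)$ of the free group $\F_\cP$.

The half-lines $R_x$ are disjoint and their complement is simply connected. Hence $W(\eta)$ depends only on the homotopy class of $\eta$ in $\R^2\setminus\cP$, with fixed endpoints. On loops based at a point $o$ outside the half-lines, $W$ induces an isomorphism from $\pi_1(\R^2\setminus\cP,o)$ to $\F_\cP$. The letters correspond to the proper basis whose arcs are drawn in the complement of the half-lines. Finally, erasing from $W(\eta)$ the letters of a subset $\cQ$ gives the word of $\eta$ relative to $\cP\setminus\cQ$.

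\begin{lemma}\label{le:word}
Consider a graph and a vertex $o$ as in \emph{(H2)}. Let $\cP$ be generic for the edges, and consist of one point $x$ in each bounded face $F_x$. There is a random morphism $\omega:\F_\cP\to G$ such that the variables $\omega(x)$ are independent with laws $\nu_{\area(F_x)}$, and such that $H(\ell)=\omega(W(\ell))$ almost surely, for every loop $\ell$ of the graph based at $o$.
\end{lemma}

\begin{proof}
The graph is a deformation retract of $\R^2\setminus\cP$, so that (H1) defines a random morphism from $\pi_1(\R^2\setminus\cP,o)$ to $G$. The lassos form a proper basis, as one sees by separating their tails inside a thin neighbourhood of the spanning tree. We conclude with (H2) and Lemma~\ref{le:braid}.
\end{proof}

\section{The commutative obstruction}\label{sec:abelian}

For a path $\gamma$ and $\delta>0$, let $\cF_\delta$ be the set of finite sums $\sum_i\mathbf 1_{\Delta_i}$, where $\Delta_i$ is a closed triangle with vertices in $\gamma(I_i)$, and the $I_i$ are non-overlapping intervals of length at most $\delta$.

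\begin{proposition}\label{prop:necessary}
Let $H$ be the $U(d)$ Yang--Mills field. If $H(\gamma^D)$ converges in probability as the mesh of $D$ tends to $0$, then
\begin{equation}\label{eq:necessary}
\sup_{f\in\cF_\delta}\|f\|_{L^2}\underset{\delta\to0}{\longrightarrow}0 .
\end{equation}
In particular, $\sum_i\area(\Delta_i)$ tends to $0$ uniformly, and the range of $\gamma$ has zero area.
\end{proposition}

\begin{proof}
The determinant of $g_a$ is distributed as $e^{iZ}$, with $Z$ a centred Gaussian variable of variance $a$. The exponents of $x$ in $W(\ell)$ add up to the winding number $\theta(x,\ell)$. By Lemma~\ref{le:word}, every polygonal loop thus satisfies
\[
\E[\det H(\ell)]=\exp\Big(-\frac12\int\theta(z,\ell)^2\dd z\Big).
\]
The assumption therefore implies that the winding function of $\gamma^{D'}(\gamma^D)^{-1}$ tends to $0$ in $L^2$ when both meshes tend to $0$.

Let $f\in\cF_\delta$. Discard the degenerate triangles, and let $s_i<u_i<t_i$ be times in $I_i$ corresponding to the vertices of $\Delta_i$. Choose $D$ of mesh at most $\delta$, containing all the $s_i$ and $t_i$ and no point of the intervals $(s_i,t_i)$. Form $D'$ by adding the times $u_i$ of the positively oriented triangles. The winding function above is then almost everywhere the sum of the indicator functions of these triangles. The negatively oriented ones are treated in the same way, and \eqref{eq:necessary} follows.

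Since $f$ has integer values, $\sum_i\area(\Delta_i)=\int f\le\int f^2$. Finally, a compact set has area at most four times that of the largest triangle with vertices in it. Applying this to the sets $\gamma([\frac{i-1}n,\frac in])$ gives the last assertion.
\end{proof}

\begin{remark}\label{rem:gap}
Let $f_\delta$ be the pointwise supremum of $\cF_\delta$. On the range of $\gamma$ we have $f_\delta\ge1$. Outside the range, $f_\delta$ tends to $0$ pointwise, and Carath\'eodory's theorem gives $f_\delta\le N(\cdot,\gamma)\le f_\delta+\delta^{-1}$. Hence $\gamma$ is $2$-tame if and only if
\[
\Big\|\sup_{f\in\cF_\delta}f\Big\|_{L^2}\underset{\delta\to0}{\longrightarrow}0,
\]
which is \eqref{eq:necessary} with the supremum inside the norm.
\end{remark}

\section{Free groups and half-turns}\label{sec:free}

\subsection{Adding the punctures from the bottom up}

Let $\eta$ be a polygonal path, and let $\cP=\{x_1,\dots,x_n\}$ be generic for $\eta$ and enumerated by non-decreasing ordinate. Let $\cT_j$ be the set of times $t$ for which $\eta_t\notin R_{x_1}\cup\dots\cup R_{x_j}$. For $t\in\cT_j$, let $W_j(t)$ be the word of $\eta_{|[0,t]}$ relative to $\{x_1,\dots,x_j\}$. Thus $W_0(t)=1$ and $W_n(1)=W(\eta)$.

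The next lemma is our version of \cite[Section 5 and Proposition 6.2]{Sauzedde}. It uses the order by height instead of the distance to the origin, and it keeps track of the conjugators.

\begin{lemma}\label{le:comb}
For $j\in\{1,\dots,n\}$ and $t\in\cT_j$, there are an integer $m\le N(x_j,\eta)+2$, times $t_1,\dots,t_m\in\cT_{j-1}$ and signs $\eps_1,\dots,\eps_m$ such that
\begin{equation}\label{eq:comb}
W_j(t)=\Big(\prod_{k=1}^mW_{j-1}(t_k)\,x_j^{\eps_k}\,W_{j-1}(t_k)^{-1}\Big)W_{j-1}(t).
\end{equation}
\end{lemma}

\begin{proof}
In any group, with $c_k=v_0\cdots v_{k-1}$,
\[
v_0x^{\eps_1}v_1\cdots x^{\eps_m}v_m=\Big(\prod_{k=1}^mc_kx^{\eps_k}c_k^{-1}\Big)v_0\cdots v_m .
\]
Hence \eqref{eq:comb} holds if the $t_k$ are \emph{all} the crossing times of $R_{x_j}$ before $t$. These times are in $\cT_{j-1}$ because the half-lines are disjoint. It remains to shorten the product.

Let $\Pi$ be the open half-plane above $x_j$, and call \emph{visit} a connected component of $\{u\in[0,t]:\eta_u\in\Pi\}$. Each crossing of $R_{x_j}$ takes place during a visit. Let $u<u'$ be two crossing times in the same visit. The path $\eta_{|[u,u']}$ is homotopic in $\Pi$ to the segment $[\eta_u,\eta_{u'}]\subset R_{x_j}$. Now $\Pi$ contains none of $x_1,\dots,x_{j-1}$, and this segment meets none of their half-lines. Therefore $W_{j-1}(u)=W_{j-1}(u')$.

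The factors coming from one visit thus merge into a single one, whose exponent is the algebraic number of crossings during the visit. Since $R_{x_j}$ cuts $\Pi$ in two, the signs of these crossings alternate, and the exponent is $-1$, $0$ or $1$. At most two visits contain $0$ or $t$. Any other visit starts and ends on the horizontal line through $x_j$. If its exponent is not $0$, it starts and ends on opposite sides of $x_j$, so that $\eta$ makes a half-turn around $x_j$ during its closure.
\end{proof}

\subsection{Inscribed polygons}

\begin{lemma}\label{le:inscribed}
For every path $\gamma$, every subdivision $D$, and every $z$ outside the ranges of $\gamma$ and $\gamma^D$,
\[N(z,\gamma^D)\le2N(z,\gamma).\]
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_k$ be successive non-overlapping intervals during which $\gamma^D$ makes a half-turn around $z$. Since $z$ is not on $\gamma^D$, none of the sets $\gamma^D(I_i)$ is a segment. Hence each $I_i$ contains a point of $D$. Let $J_i$ be the smallest interval with endpoints in $D$ which contains $I_i$. The convex hull of $\gamma(J_i)$ contains $\gamma^D(I_i)$, and therefore $z$. The intervals $J_i$ and $J_{i+2}$ lie on either side of any point of $D\cap I_{i+1}$. Thus $J_1,J_3,\dots$ do not overlap, and $N(z,\gamma)\ge k/2$.
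\end{proof}

\section{The case of fractal paths}\label{sec:fractal}

\subsection{Counting half-turns}

The first argument below is the classical proof of the Loomis--Whitney inequality. The second has counterparts for winding functions of paths of finite $p$-variation \cite{LAWA}. Conditions on Riesz potentials of occupation measures have also been used in pathwise integration \cite{HTV}.

\begin{proof}[Proof of Theorem~\ref{th:tame}]
In the three cases, the range has zero area. A $2$-tame path is $q$-tame, so we may take $q=2$ in (1) and (3).

(1) For $z=(z_1,z_2)$, let $n_i(z_i)$ be the number of times at which the $i$-th coordinate of $\gamma$ equals $z_i$. During a half-turn, $\gamma$ meets every line through $z$, and a given time belongs to at most two non-overlapping intervals. Hence $N(z,\gamma)\le2\min(n_1(z_1),n_2(z_2))$. For a graph, this is at most $2$. For a path of length $L$, Banach's indicatrix formula gives
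\[
\int N(z,\gamma)^2\dd z\le4\int n_1\int n_2\le4L^2 .
\]

For the other two cases, we sort the half-turns by size. Let $M_r(z)$ be the largest number of non-overlapping intervals $[u,v]$ such that $|\gamma_u-z|\le2r$ and $v$ is the first time after $u$ at which $|\gamma_v-\gamma_u|=r$. Suppose that $\gamma$ makes a half-turn around $z$ during $[u,t]$, and let $r\in2^{\mathbb Z}$ satisfy $r\le\max_{[u,t]}|\gamma-\gamma_u|<2r$. Then $|\gamma_u-z|\le2r$, and $[u,t]$ contains an interval of the above kind. Therefore
\begin{equation}\label{eq:scales}
N(z,\gamma)\le\sum_{r\in2^{\mathbb Z},\ r\le\operatorname{diam}\gamma}M_r(z).
\end{equation}
In the rest of this proof, the constants may depend on $\gamma$ and on the exponents, but not on $r$.

(2) Let $\mu$ be the occupation measure of $\gamma$, and let $\mu_r(z)$ be the mass it gives to the closed ball of centre $z$ and radius $3r$. An interval counted by $M_r(z)$ has length at least $cr^p$, and is mapped into this ball. Thus $M_r\le Cr^{-p}\mu_r$. By Fubini's theorem,
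\[
\int\mu_r=9\pi r^2,\qquad\int\mu_r^2\le9\pi r^2\,(\mu\otimes\mu)\{|x-y|\le6r\}\le Cr^{2+s}I_s(\gamma).
\]
H\"older's inequality gives $\int\mu_r^q\le(\int\mu_r)^{2-q}(\int\mu_r^2)^{q-1}$, whence
\[
\|M_r\|_{L^q}^q\le Cr^{2+s(q-1)-pq}.
\]
The exponent is positive, so the series \eqref{eq:scales} converges in $L^q$.

(3) The function $M_r$ vanishes outside the closed $2r$-neighbourhood of the range, whose area is at most $Cr^b$ for some $b>0$. Take $\eps<b/4$, and let $k$ be given by the definition of tempered crossings. For small $r$, cover the ball of centre $z$ and radius $2r$ by at most $Cr^{-2\eps}$ balls of radius $(r/2)^{1+\eps}$. A subpath counted by $M_r(z)$ starts in one of them, and traverses the concentric annulus of outer radius $r/2$. Thus $M_r\le Ckr^{-2\eps}$, and $\|M_r\|_{L^2}^2\le Cr^{b-4\eps}$. The finitely many remaining terms in \eqref{eq:scales} are bounded, by uniform continuity of $\gamma$. The series converges in $L^2$.
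\end{proof}

\subsection{The thresholds}

We use two results on chordal $\mathrm{SLE}_\kappa$ with $\kappa<8$.
\begin{itemize}
\item In the half-plane, on the time interval $[0,1]$, it almost surely has finite $p$-variation for every $p>1+\kappa/8$ (Friz and Tran \cite{FT}).
\item In the unit disc, the probability that it traverses $k$ times a given annulus with radii $r<R$ is at most $C_k(r/R)^{b_k}$, where $b_k\to\infty$ (Kemppainen and Smirnov \cite[proof of Theorem 1.10, and Section 3.2]{KS}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(1) A fractional Brownian motion is almost surely $\frac1p$-H\"older for every $p>1/h$. For $s<2$ we have $\E|\gamma_t-\gamma_u|^{-s}=C|t-u|^{-hs}$, so its $s$-energy is almost surely finite when $s<\min(2,1/h)$. If $h>\frac12$, we can take $p$ and $s$ close enough to $1/h$ for $p<2$ and $2p<2+s$ to hold. Theorem~\ref{th:tame}(2) applies.

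For $\mathrm{SLE}_\kappa$ in the disc, the crossing estimate implies that the crossings are almost surely tempered \cite{AB}. Indeed, for dyadic $r$, it is enough to consider $O(r^{-2-2\eps})$ annuli with radii of order $r^{1+\eps}$ and $r$, and the Borel--Cantelli lemma applies once $\eps b_k>2+2\eps$. The property passes to the curve in the half-plane on $[0,1]$, because the M\"obius map onto the disc is bi-Lipschitz on bounded subsets of the closed half-plane. By the first result, the range has upper box dimension at most $1+\kappa/8<2$. Theorem~\ref{th:tame}(3) applies.

In both cases, the convergence of $H(\gamma^D)$ is given by Theorem~\ref{th:main}.

(2) We use Proposition~\ref{prop:necessary}. For the fractional Brownian motion, consider the $n$ triangles with vertices at the times $\frac{2i-2}{2n},\frac{2i-1}{2n},\frac{2i}{2n}$. By scaling, their total area has the law of $(2n)^{-2h}(\xi_1+\dots+\xi_n)$, where $\xi_i$ is the area of the triangle with vertices at the times $2i-2,2i-1,2i$. Fractional Gaussian noise is mixing, so $(\xi_i)$ is stationary and ergodic, and its mean is positive. If $h\le\frac12$, the total area thus exceeds a positive constant with probability tending to $1$. Almost surely, it does so for infinitely many $n$.

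For $\kappa\ge8$, the $\mathrm{SLE}_\kappa$ curve fills the half-plane \cite{RS,LSW}. By scaling, the probability that $\gamma([0,t])$ has positive area does not depend on $t>0$, and it is therefore equal to $1$.

For the last assertion, note that $s<2(p-1)<p$. Choose $h\in(1/p,1)$ with $hs<1$, and let $\ell$ be a typical fractional Brownian path of index $h$ followed by its reversal. This loop is based at $0$, is $\frac1p$-H\"older, has finite $s$-energy, and passes through the vertices of a non-degenerate triangle $\Delta$. For $k=1,2,\dots$ successively, run $2^k$ times along $2^{-k}\ell$, spending a time $2^{-kp}$ on each copy. The total duration $\sum_k2^{k(1-p)}$ is finite, and the resulting path is $\frac1p$-H\"older.

The occupation measure of the $k$-th stage has $s$-energy $2^{k(s-2(p-1))}I_s(\ell)$. The Riesz kernel is positive definite, so the square root of the energy is subadditive, and the whole path has finite $s$-energy. On the other hand, for every $\delta>0$, the function $2^k\mathbf 1_{2^{-k}\Delta}$ belongs to $\cF_\delta$ when $k$ is large. Its $L^2$ norm is $\area(\Delta)^{1/2}$, and \eqref{eq:necessary} fails.
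\end{proof}

\section{End of the proof}\label{sec:end}

We now prove Theorem~\ref{th:main}. We need to know how much a holonomy changes when some of the punctures are erased.

\begin{proposition}\label{prop:tech}
Let $\eta$ be a polygonal path, $\cP$ a finite set which is generic for $\eta$, and $\cQ\subseteq\cP$. Let $\omega:\F_\cP\to U(d)$ be a random morphism such that the variables $\omega(x)$, $x\in\cP$, are independent and satisfy
\[
\|\E[\omega(x)]-1\|+\E\big[\|\omega(x)-1\|^q\big]\le a_x .
\]
Let $\omega'$ be the morphism which equals $1$ on $\cQ$ and agrees with $\omega$ on $\cP\setminus\cQ$. Set $m_x=N(x,\eta)+2$. Then
\[
\E\|\omega(W(\eta))-\omega'(W(\eta))\|_2^q\le26\exp\Big(44\sum_{x\in\cP}a_xm_x^q\Big)\sum_{x\in\cQ}a_xm_x^q .
\]
\end{proposition}

The proof is given in Section~\ref{sec:tech}. We first draw the consequences.

\subsection{Convergence}

Let $\eta,\eta'$ be polygonal paths which are homotopic, with fixed endpoints, inside a bounded open set $U$. Set
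\[\sigma=2+\max\big(N(\cdot,\eta),N(\cdot,\eta')\big).\]
Let $\cP$ be generic for both paths, let $\omega$ be as in Proposition~\ref{prop:tech}, and take $\cQ=\cP\cap U$. The homotopy avoids $\cP\setminus\cQ$, so that $\omega'(W(\eta))=\omega'(W(\eta'))$. Applying the proposition to each path gives
\begin{equation}\label{eq:two}
\E\|\omega(W(\eta))-\omega(W(\eta'))\|_2^q\le104\exp\Big(44\sum_{x\in\cP}a_x\sigma(x)^q\Big)\sum_{x\in\cP\cap U}a_x\sigma(x)^q .
\end{equation}

\begin{lemma}\label{le:polygons}
If $H$ satisfies \eqref{eq:type} and $B$ is a square containing $U$, then
\[
\E\|H(\eta)-H(\eta')\|_2^q\le312\,\lambda\exp\Big(132\,\lambda\int_B\sigma^q\Big)\int_U\sigma^q .
\]
\end{lemma}

\begin{proof}
Consider the connected graph formed by $\eta$, $\eta'$, $\partial B$, a segment from $\eta_0$ to $\partial B$, and a grid in $B$. Its bounded faces cover $B$ up to a null set. We take the grid fine enough for \eqref{eq:type} to hold for the areas of all these faces.

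Pick a uniform point in each bounded face, independently. The resulting set $\cP$ is almost surely generic. Since $\sigma$ does not depend on $\cP$, the two sums
\[
\sum_{x\in\cP}\area(F_x)\sigma(x)^q\qquad\text{and}\qquad\sum_{x\in\cP\cap U}\area(F_x)\sigma(x)^q
\]
have means $\int_B\sigma^q$ and $\int_U\sigma^q$. By Markov's inequality, there is a generic $\cP$ for which neither sum exceeds three times its mean. Fix such a set, and let $\omega$ be given by Lemma~\ref{le:word} with $o=\eta_0$. Then
\[
\|H(\eta)-H(\eta')\|_2=\|H(\eta\eta'^{-1})-1\|_2=\|\omega(W(\eta))-\omega(W(\eta'))\|_2,
\]
and we apply \eqref{eq:two} with $a_x=\lambda\area(F_x)$.
\end{proof}

Let $\gamma$ be $q$-tame, and let $U_\delta$ be the open $\delta$-neighbourhood of its range, for $\delta\le1$. Fix a square $B\supseteq U_1$. If $D$ and $D'$ are fine enough, then $\gamma^D_t$ and $\gamma^{D'}_t$ are at distance less than $\delta$ from $\gamma_t$ for all $t$. The linear homotopy between the two polygons thus stays in $U_\delta$. By Lemma~\ref{le:inscribed}, $\sigma\le2+2N(\cdot,\gamma)$ almost everywhere. The range of $\gamma$ has zero area, so dominated convergence gives
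\begin{equation}\label{eq:dominated}
\int_{U_\delta}(2+2N(z,\gamma))^q\dd z\underset{\delta\to0}{\longrightarrow}0 .
\end{equation}
By Lemma~\ref{le:polygons}, the family $H(\gamma^D)$ is Cauchy in $L^q$, and it converges.

If $\gamma$ is rectifiable, the length of $\gamma^D$ tends to that of $\gamma$, and (H3) identifies the limit with the original variable $H(\gamma)$. Property (H1) passes to the limit along subdivisions which contain the concatenation time.

In the situation of Theorem~\ref{th:main}(1), the polygons $\gamma^D$ and $\gamma'^D$ are homotopic in $U$ when $D$ is fine enough, and $\sigma\le2\tau$ almost everywhere. Letting the mesh tend to $0$ in Lemma~\ref{le:polygons} proves \eqref{eq:main}.

\subsection{Invariance}

Inscribed polygons are not preserved by homeomorphisms, so we give a description of the law of $H$ which does not use them. It relies on a variant of the Poisson model of \cite{Sauzedde}.

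Let $\Omega$ be a Jordan domain, $o\in\Omega$, and $\cP_K$ a Poisson process of intensity $K$ in $\Omega$. Given $\cP_K$, let $\omega_K$ be a random morphism from $\pi_1(\Omega\setminus\cP_K,o)=\pi_1(\R^2\setminus\cP_K,o)$ to $G$ which takes independent values of law $\nu_{1/K}$ on one, hence on every, proper basis. For a loop $\ell$ of zero area, $\omega_K(\ell)$ is almost surely defined.

\begin{proposition}\label{prop:poisson}
Let $\ell_1,\dots,\ell_k$ be $q$-tame loops in $\Omega$ based at $o$. As $K\to\infty$, $(\omega_K(\ell_i))_i$ converges in distribution to $(H(\ell_i))_i$.
\end{proposition}

\begin{proof}
Suppose first that the loops are polygonal. Their union is a connected graph, whose bounded faces lie in $\Omega$. We can choose a proper basis for $\cP_K$ in which the lasso of each face $F$ is the product of the generators attached to the points of $\cP_K\cap F$. Given $\cP_K$, the values of $\omega_K$ on the lassos are thus independent, with laws $\nu_{\#(\cP_K\cap F)/K}$. These laws tend to $\nu_{\area(F)}$. Since the loops are fixed words in the lassos, the claim follows from (H2).

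For the general case, it suffices to show that for each of our loops $\ell$, the difference $\omega_K(\ell)-\omega_K(\ell^D)$ tends to $0$ in probability with the mesh of $D$, uniformly over large $K$. Fix $\delta$ with $U_\delta\subseteq\Omega$, take $D$ fine enough as above, and let $D_n$ be subdivisions whose meshes tend to $0$. Almost surely, $\cP_K$ avoids $\ell$ and is generic for $\ell^D$ and all the $\ell^{D_n}$. Moreover, $\omega_K(\ell^{D_n})=\omega_K(\ell)$ for large $n$. Applying \eqref{eq:two} conditionally on $\cP_K$, with $a_x=\lambda/K$, we obtain
\[
\E\big[\|\omega_K(\ell)-\omega_K(\ell^D)\|_2^q\,\big|\,\cP_K\big]\le104\,e^{44S(\Omega)}S(U_\delta),
\]
where
\[
S(V)=\frac\lambda K\sum_{x\in\cP_K\cap V}(2+2N(x,\ell))^q .
\]
The mean of $S(V)$ is $\lambda\int_V(2+2N(\cdot,\ell))^q$ for every $K$. Hence $S(\Omega)$ is tight and, by \eqref{eq:dominated}, $S(U_\delta)$ tends to $0$ in probability as $\delta\to0$, uniformly in $K$.
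\end{proof}

A homeomorphism $\phi$ as in Theorem~\ref{th:main}(2) maps $\cP_K$ to a Poisson process of intensity $K$ in $\Omega'$, and proper bases drawn in $\Omega$ to proper bases drawn in $\Omega'$. The Poisson holonomies of $(\ell_i)_i$ and of $(\phi\circ\ell_i)_i$ therefore have the same law for every $K$. Letting $K\to\infty$ ends the proof of Theorem~\ref{th:main}.

\subsection{Two consequences}

Let $H_d$ be the $U(d)$ Yang--Mills field. L\'evy \cite{Levy17} proved that, for every rectifiable loop $\ell$, the variable $\tr H_d(\ell)$ converges in probability as $d\to\infty$ to a constant $\Phi(\ell)$. The function $\Phi$ is the master field.

\begin{corollary}\label{coro:master}
For every $2$-tame loop $\ell$, the numbers $\Phi(\ell^D)$ have a limit $\Phi(\ell)$ as the mesh of $D$ tends to $0$, and $\tr H_d(\ell)\to\Phi(\ell)$ in $L^2$ as $d\to\infty$.
\end{corollary}

\begin{proof}
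We have $\E[g_a]=e^{-a/2}$. The stochastic differential equation of the unitary Brownian motion shows that $a^{-1}\E\|g_a-1\|^2$ tends, as $a\to0$, to the mean square of the operator norm of a GUE matrix with entries of variance $1/d$. This is bounded in $d$, so that all the fields $H_d$ are of type $2$ with the same constant $\lambda$. By \eqref{eq:main}, Lemma~\ref{le:inscribed} and the inequality $|\tr M|\le\|M\|_2$, the variables $\tr H_d(\ell^D)$ converge to $\tr H_d(\ell)$ in $L^2$, uniformly in $d$. The two limits can thus be exchanged.
\end{proof}

Let now $\Sigma$ be a closed oriented surface with an area form. Let $H^\Sigma$ be the Markovian holonomy field of \cite{Levy10} associated with a L\'evy process which is admissible in the sense of that work and satisfies \eqref{eq:type}. An example is the Yang--Mills field of a compact connected Lie group, with $q=2$. By a chart, we mean a smooth chart on a small closed disc which preserves area and orientation. By the Markov property \cite{Levy10}, the law of $H^\Sigma$ read in a chart is absolutely continuous with respect to that of the planar field. The density is a function of the holonomy along the boundary of the disc.

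\begin{corollary}\label{coro:surface}
The field $H^\Sigma$ extends multiplicatively to finite concatenations of paths, each of which is $q$-tame in some chart. The holonomy of each piece is the limit in probability of those of its inscribed polygons, and it does not depend on the chart.
\end{corollary}

\begin{proof}
Convergence in probability is preserved by an absolutely continuous change of measure, so only the last assertion needs a proof. After subdividing, we are reduced to a planar path $\gamma$ inside a disc and a transition map $\phi$ defined on this disc, such that $\gamma$ and $\phi\circ\gamma$ are $q$-tame. The path $\phi\circ\gamma^D$ is rectifiable. By Theorem~\ref{th:main}(2) applied to the loop $\gamma(\gamma^D)^{-1}$, the variable $H(\phi\circ\gamma)H(\phi\circ\gamma^D)^{-1}$ has the law of $H(\gamma)H(\gamma^D)^{-1}$, and thus tends to $1$. Therefore
\[H(\phi\circ\gamma^D)-H((\phi\circ\gamma)^D)\longrightarrow0\]
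in probability. This statement involves only rectifiable paths, and passes to $H^\Sigma$ by absolute continuity.
\end{proof}

\section{A stability inequality for words in random matrices}\label{sec:tech}

It remains to prove Proposition~\ref{prop:tech}. We will use the following inequality, valid in a Hilbert space for $q\in[1,2]$:
\begin{equation}\label{eq:smooth}
|v+y|^q\le|v|^q+q|v|^{q-2}\operatorname{Re}\langle v,y\rangle+6|y|^q ,
\end{equation}
where the middle term is $0$ if $v=0$. When $|y|\le|v|$, it follows from the concavity of $t\mapsto t^{q/2}$ at the point $|v|^2$, together with $|v|^{q-2}|y|^2\le|y|^q$. When $|y|>|v|$, the left-hand side is at most $4|y|^q$ and the middle term is at least $-2|y|^q$.

\begin{proof}[Proof of Proposition~\ref{prop:tech}]
We use the notation of Section~\ref{sec:free}, and we set
\[
E_j=\max_{t\in\cT_j}\E\|\omega(W_j(t))-\omega'(W_j(t))\|_2^q .
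\]
Then $E_0=0$, and the quantity to be bounded is at most $E_n$. It suffices to show that, with $x=x_j$,
\begin{equation}\label{eq:recursion}
E_j\le\begin{cases}(1+44\,a_xm_x^q)\,E_{j-1}&\text{if }x\notin\cQ,\\[2pt] E_{j-1}+26\,a_xm_x^q&\text{if }x\in\cQ.\end{cases}
\end{equation}

Fix $t\in\cT_j$, and consider the decomposition \eqref{eq:comb}, which has $m\le m_x$ factors. We may assume $m\ge1$. Write $a=a_x$, $g=\omega(x)$, $\rho=\|g-1\|$, and
\[
A=\omega(W_{j-1}(t)),\qquad u_k=\omega(W_{j-1}(t_k)),\qquad b_k=u_k\,\omega(x)^{\eps_k}u_k^{-1},\qquad Z=b_1\cdots b_m .
\]
Define $A',u'_k,b'_k,Z'$ in the same way with $\omega'$. The variables $A,A',u_k,u'_k$ involve only the letters $x_1,\dots,x_{j-1}$, so they are jointly independent of $g$. We write $\E_g$ for the expectation over $g$ alone. By unitary invariance of the norm,
\begin{equation}\label{eq:increment}
\|\omega(W_j(t))-\omega'(W_j(t))\|_2=\|ZA-Z'A'\|_2=\|A-A'+Y\|_2,
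\end{equation}
where $Y=(Z'^{-1}Z-1)A$. We will bound the mean and the $q$-th moment of $Y$.

\emph{The single factors.} We have $b_k-b'_k=L_k(g^{\eps_k}-1)$, where $L_k$ is the linear map
\[
L_k(M)=\begin{cases}u_kMu_k^{-1}-u'_kMu_k'^{-1}&\text{if }x\notin\cQ,\\ u_kMu_k^{-1}&\text{if }x\in\cQ.\end{cases}
\]
Thus $\|L_k(M)\|_2\le c_k\|M\|$, with $c_k=2\|u_k-u'_k\|_2$ in the first case and $c_k=1$ in the second. Set $\Lambda=c_1+\dots+c_m$, which is independent of $g$. Since $\E[g^{-1}]$ is the adjoint of $\E[g]$,
\begin{equation}\label{eq:linear}
\sum_k\|b_k-b'_k\|_2\le\rho\Lambda,\qquad\sum_k\|\E_g[b_k-b'_k]\|_2\le a\Lambda .
\end{equation}

\emph{The product.} Expanding $Z-Z'$ as a telescopic sum gives
\[
Z'^{-1}Z-1=\sum_{k=1}^m(b'_k\cdots b'_m)^{-1}\,(b_k-b'_k)\,(b_{k+1}\cdots b_m).
\]
In each term, the two outer factors are unitary, and their distance to $1$ in operator norm is at most $\min(2,m\rho)\le2(m\rho)^{q-1}$. By \eqref{eq:linear},
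\[
\|Y\|_2\le\rho\Lambda,\qquad\Big\|Y-\sum_k(b_k-b'_k)A\Big\|_2\le4m^{q-1}\rho^q\Lambda .
\]
Since $\E[\rho^q]\le a$, we obtain
\[
\E_g\|Y\|_2^q\le a\Lambda^q,\qquad\|\E_g[Y]\|_2\le5am^{q-1}\Lambda .
\]

\emph{The recursion.} We apply \eqref{eq:smooth} with $v=A-A'$ and $y=Y$, and integrate first over $g$:
\begin{equation}\label{eq:step}
\E\|A-A'+Y\|_2^q\le E_{j-1}+10\,am^{q-1}\,\E\big[\|A-A'\|_2^{q-1}\Lambda\big]+6a\,\E[\Lambda^q].
\end{equation}

If $x\in\cQ$, then $\Lambda=m$ and $\|A-A'\|_2^{q-1}\le2$. The right-hand side is at most $E_{j-1}+26am^q$.

If $x\notin\cQ$, we use the fact that the conjugators are words of initial segments of $\eta$. Since $t_k\in\cT_{j-1}$, we have $\E\|u_k-u'_k\|_2^q\le E_{j-1}$ for every $k$. The inequalities of Minkowski and H\"older then give
\[
\E[\Lambda^q]\le(2m)^qE_{j-1}\le4m^qE_{j-1},\qquad\E\big[\|A-A'\|_2^{q-1}\Lambda\big]\le2mE_{j-1}.
\]
The right-hand side of \eqref{eq:step} is at most $(1+44am^q)E_{j-1}$.

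In view of \eqref{eq:increment}, taking the maximum over $t\in\cT_j$ proves \eqref{eq:recursion}, and the proposition follows.
\end{proof}

\end{document}
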